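\documentclass{article}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem*{claim*}{Claim}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Clique}{\mathrm{Clique}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\title{On the value of one extra edge in the clique-building game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the biased form of Erd\H{o}s's clique-building game, two players share out the edges of $K_n$, one taking $p$ edges per turn and the other $q$, and each tries to finish with the larger clique. Malekshahian and Spiro conjectured that, for large $n$, the player with the larger bias always wins, and they proved this when one bias is a little more than twice the other. We prove their conjecture for all but finitely many pairs $p\ne q$. In fact, once $p$ is large, a player with $p+1$ edges per turn can force a clique at least $1+1/p$ times as large as any clique of an opponent with $p$ edges per turn.
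\end{abstract}

\section{Introduction}

Among the problems of Erd\H{o}s collected by Guy \cite{guy83} in 1983 are several games in which two players divide up the edges of a complete graph and then compare what they have built. In contrast with the Maker--Breaker games of the classical theory (see \cite{beck}), each player has to attack and defend with the same supply of moves. We study the following family of such games, in the form given by Malekshahian and Spiro \cite{MS}.

\begin{definition*}(Biased clique-building game)
Let $n,p,q\ge1$. In $\Clique_{(p,q)}(n)$, Players 1 and 2 move alternately, starting with Player 1. A move consists of claiming $p$ unclaimed edges of $K_n$ for Player 1 and $q$ for Player 2, or all that remain if there are too few. When the board is full, the clique numbers of the two graphs are compared. The larger one wins. A tie goes to the player with the smaller bias, and to Player 2 if $p=q$.
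\end{definition*}

Erd\H{o}s asked about $(p,q)=(1,1)$ and $(1,2)$. In general one expects any advantage in bias to be decisive.

\begin{conjecture*}[Malekshahian and Spiro \cite{MS}]
Fix $p$ and $q$, and let $n$ be sufficiently large. Then $\Clique_{(p,q)}(n)$ is a Player 1 win when $p>q$ and a Player 2 win when $p\le q$.
\end{conjecture*}

Cambie and Provoost \cite{CP} stated the case $q=p+1$ as a conjecture of its own, and proved that Player 2 wins $\Clique_{(1,3)}(n)$ for all $n\ge4$. For general $p$, it is shown in \cite{MS} that Player 2 wins for large $n$ if $q\ge 3p+1$, and also if $q\ge(2+o(1))p$. That proof divides each turn into two fixed parts. One part blocks, using Beck's version \cite{Beck82} of the Erd\H{o}s--Selfridge criterion \cite{ES}, and the other builds, using a strategy of Gebauer \cite{gebauer}.

Our main result is that one extra edge per turn is enough. We call the weaker player Red (she) and the stronger player Blue (he), and we write $G_R$ and $G_B$ for their final graphs.

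\begin{theorem}\label{main}
There is an absolute constant $p_0$ such that the following holds whenever $q>p\ge p_0$ and $n$ is sufficiently large. If Red claims $p$ edges per turn and Blue claims $q$, then, whoever starts, Blue can ensure that
\[
\omega(G_R)\le \frac{p\ln n}{\ln(p+3/2)}\qquad\text{and}\qquad \omega(G_B)\ge \frac{(p+1)\ln n}{\ln(p+3/2)}.
\]
\end{theorem}

For each of the finitely many values of the smaller bias below $p_0$, the bound $3p+1$ from \cite{MS} leaves only finitely many values of the larger bias. (By Remark~\ref{monotone} below, that bound also applies when the stronger player starts.) We obtain the following.

\begin{corollary}\label{cor}
For all but finitely many pairs $(p,q)$ with $p\ne q$, the player with the larger bias wins $\Clique_{(p,q)}(n)$ for all sufficiently large $n$.
\end{corollary}

To see how little room there is in Theorem~\ref{main}, we recall Gebauer's result.

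\begin{theorem}[Gebauer \cite{gebauer}]\label{gebauer}
For fixed $m$ and $b$, a player claiming $m$ edges of $K_n$ per turn against an opponent claiming $b$ can build a clique on $(m/\ln(b+1)-o(1))\ln n$ vertices.
\end{theorem}

Thus for $q=p+1$ Red can always reach $(1-o(1))p\ln n/\ln(p+2)$, even if Blue does nothing but block. Theorem~\ref{main} says that Blue can hold her to almost exactly this value while building almost as large a clique as Gebauer's strategy would give him.

The proof has two parts. The Erd\H{o}s--Selfridge--Beck criterion, applied to cliques, is too weak by a factor of about $2$. In Section~\ref{sec:block} we remove this factor by using a different potential. The argument rests on the fact that Red can have only a few nearly complete cliques above the Gebauer bound. The second task is to keep this potential small while building, although either job alone can take up Blue's whole turn. Here we use that an edge which Red spends on obstructing Blue is of almost no use for her own clique, so that Blue can divide his effort according to how she divides hers. The basic trade-off is proved in Section~\ref{sec:round}, and Section~\ref{sec:build} turns it into a strategy.

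\begin{remark}\label{monotone}
We may allow Blue to claim fewer edges than his bias, or to pass. He simply claims arbitrary additional edges and regards them as unclaimed until his strategy asks for them. His real graph then contains the one he imagines, and Red's real graph is contained in the one he imagines for her. In particular, it suffices to prove Theorem~\ref{main} when $q=p+1$ and Red starts.
\end{remark}

From now on $q=p+1$ is fixed and larger than a suitable absolute constant, and $n$ is large in terms of $q$. We write $x_+=\max\{x,0\}$ and define $\ell,\lambda,\mu,L$ by
\[
\ell=\ln q,\qquad \lambda^{p}=q+\tfrac34,\qquad \mu^{q}=q+\tfrac14,\qquad L=\log_\lambda n .
\]
The symbol $\log$ means $\log_\lambda$. Constants are independent of $n$ but may depend on $q$. The one exception is that the implied constant in $O(\ell^{-3})$ is always absolute.

\section{The blocking potential}\label{sec:block}

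Blue will cut the game into \emph{rounds}, each beginning with a turn of Red. At the end of a round he may declare some vertices \emph{deleted}. This is only bookkeeping, and edges at deleted vertices remain in play. An edge is \emph{live} while neither of its ends is deleted. The live edges claimed by Red during one round form a \emph{block}. In this section we assume that every block has at most $b$ edges, for some constant $b$.

A set $F$ of edges is \emph{alive} if all its edges are live and none is blue. Put
\[
\cost(F)=\sum_{X}\max\{|F\cap X|,\,300\},
\]
where the sum is over the blocks $X$ that meet $F$. So every red edge costs at least $1$, and edges cost much more unless Red claims them in large batches.

Fix $0<\ep<1/2$, let $\beta>0$ be sufficiently small in terms of $\ep$, and set
\[
\delta=\beta^3,\qquad k_0=\lceil(1+\ep)L\rceil,\qquad y=\lceil\beta^2L^2\rceil .
\]
We give \emph{initial weights} to the following edge sets, counted with multiplicity.

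\begin{itemize}
\item[(F1)] Every single edge has weight $n^{-2}$.

\item[(F2)] For disjoint nonempty vertex sets $S,T$ with $|S|\le 2L$, the set of edges between $S$ and $T$ has weight $n^{-2}\binom n{|S|}^{-1}\binom n{|T|}^{-1}$.

\item[(F3)] Take positive integers $m\le n$ and $g_1,\dots,g_x$ with $g=\sum g_i\le 2L$, and put $M=m\lceil L^2\rceil$. For each $i$ take a list of $m$ ordered $g_i$-tuples of vertices, repetitions allowed. Make $M$ selections, each consisting of one entry from every list. The set of all edges joining two different tuples of the same selection has weight $(n4^{L+1}n^{gm}m^{xM})^{-1}$.

\item[(F4)] Call a set of $k_0$ vertices \emph{advanced} if its edge set is alive and has at most $y$ unclaimed edges. The first time that such a set is advanced at the end of a round, we introduce the set of its unclaimed edges, with weight $\lambda^{-(1-\ep/4)y}$. We do this for the first $\lfloor\lambda^{(1-\ep/4)y}\rfloor$ such sets only.
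\end{itemize}

Each of the four families has total initial weight at most $1$. The \emph{current weight} of a member $F$ is its initial weight times $\lambda^{\cost(F)}$ if $F$ is alive, and is $0$ otherwise. Let $\Phi$ be the sum of the current weights. The aim of this section is the following.

\begin{proposition}\label{block}
Let $C$ be a constant and $n$ sufficiently large. If $\Phi\le n^C$ at the end of every round, then Red finishes with no clique on $k_0$ undeleted vertices.
\end{proposition}

For the rest of the section we assume this bound on $\Phi$ and consider the position at the end of an arbitrary round. It has two immediate consequences. First, since $gmL\le 2M$, every alive set $F$ as in (F3) satisfies
\begin{equation}\label{eq:lists}
\cost(F)\le M(x\log m+3).
\end{equation}
Second, for a vertex set $S$ with $|S|\le2L$ and a real number $u$, let $N_u(S)$ be the set of $v\notin S$ for which the set of edges from $v$ to $S$ is alive and has at least $u$ red edges. Then
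\begin{equation}\label{eq:nbhd}
|N_u(S)|\le L^3\lambda^{(L-u)_+}.
\end{equation}
This is trivial for $u\le0$. If $u>0$ and $t=|N_u(S)|\ge L^3$, then (F2) gives $\lambda^{ut}\le n^{C+2+2L}(en/t)^t$, and so $t\le 3\lambda^{L-u}$.

Call a set of $k$ vertices \emph{dense} if its edge set is alive and each of its vertices lies in at most $\beta k$ of its unclaimed edges. We now show that large dense sets are scarce. The proof begins by passing to a spread subfamily, a device familiar from work on sunflowers \cite{ALWZ}.

\begin{proposition}\label{dense}
If $(1+\ep/2)L\le k\le 2L$, then there are at most $\lambda^{3\delta L^2}$ dense $k$-sets.
\end{proposition}

\begin{proof}
Let $\cF\neq\emptyset$ be the family of dense $k$-sets, and let $\cF_P$ consist of those containing $P$. Choose $P$ maximal subject to $|\cF_P|\ge\lambda^{-\delta L|P|}|\cF|$. By maximality, if all members of a nonempty $\cG\subseteq\cF_P$ contain a set $Y$ disjoint from $P$, then
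\begin{equation}\label{eq:spread}
\delta L|Y|\le\log(|\cF_P|/|\cG|).
\end{equation}
The \emph{core} of $Q\in\cF_P$ is $Q\setminus P$. It has $c=k-|P|$ vertices, all lying in $V_0=N_{|P|-\beta k}(P)$. If $|P|\ge L+\beta k$, then $|V_0|\le L^3$ by \eqref{eq:nbhd}, and $|\cF|\le\lambda^{\delta Lk}L^{3k}\le\lambda^{3\delta L^2}$ as required. Otherwise \eqref{eq:nbhd} and the lower bound on $k$ give
\begin{equation}\label{eq:core}
c\ge \ep L/4\qquad\text{and}\qquad \log|V_0|\le c .
\end{equation}
We show that this is impossible.

\medskip
\textit{Step 1: splitting the core into classes.}
Fix $Q\in\cF_P$. Say that a block \emph{touches} a core vertex $v$ if it contains an edge from $v$ to another core vertex. Let $\Gamma_v$ be the graph of all edges inside the core that belong to blocks touching $v$. Put $f=\lceil L^{1/4}\rceil$. Two core vertices are \emph{friends} if at least $f$ blocks touch both, and the \emph{classes} are the components of the friendship graph. A core vertex $v$ is \emph{loose} if $\Gamma_v$ contains a matching with $f$ edges.

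If $u$ and $v$ are friends, then $u$ has degree at least $f$ in $\Gamma_v$. Choosing core vertices independently with probability $L^{-1/10}$ therefore shows that there is a set of at most $4L^{9/10}$ core vertices, called \emph{seeds}, such that
\begin{itemize}
\item[(i)] for every ordered pair $(u,v)$ of friends, $uz\in\Gamma_v$ for some seed $z$;
\item[(ii)] for every loose $v$, some edge of $\Gamma_v$ joins two seeds.
\end{itemize}
Indeed, each of these $O(L^2)$ requirements fails with probability at most $\exp(-L^{1/20})$, and the bound on the size fails with probability at most $1/2$.

A red edge determines its block. Hence $v$ is specified by any edge of $\Gamma_v$ together with a number at most $2b$, its index among the vertices of that block. List the core in increasing order, so that its vertices occupy \emph{positions} $1,\dots,c$. The \emph{record} of $Q$ consists of the following:
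\begin{itemize}
\item the seeds and their positions;
\item the partition of the positions into classes, and a spanning tree of friends in each class;
\item for each tree edge, in both directions, the position of a seed as in (i) and the associated index;
\item the loose positions, each with the positions of two seeds as in (ii) and the associated index.
\end{itemize}
There are $n^{O(L^{9/10})}L^{O(L)}=\lambda^{o(L^2)}$ records. Let $\cG_0$ consist of the members of $\cF_P$ with the most common record. Within $\cG_0$, \emph{the vertex in any one position determines the vertices in all positions of the same class}. Also, all members of $\cG_0$ have the same loose vertices, so by \eqref{eq:spread} there are $o(L)$ of them. Fixing the vertices of one class reduces the family by a factor of at most $n$, so \eqref{eq:spread} also shows that every class has size $o(L)$.

For $Q\in\cG_0$, call a red edge of the core \emph{stray} if it lies in $\Gamma_v$ for some $v$ whose class contains neither of its ends. A loose $v$ accounts for at most $bc$ stray edges. If $v$ is not loose, then the edges of $\Gamma_v$ avoiding the class of $v$ are covered by at most $2f$ vertices outside that class. None of these is a friend of $v$, so each has degree at most $bf$ in $\Gamma_v$. Thus $Q$ has $o(L)\cdot bc+2bf^2c=o(L^2)$ stray edges. Note that non-stray edges joining different pairs of classes lie in different blocks.

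\medskip
\textit{Step 2: sorting the classes into bands.}
For nonempty $\cG\subseteq\cG_0$, let $h_i(\cG)$ be the logarithm of the number of vertices that occur in position $i$. This depends only on the class of $i$, and is at most $\log|V_0|\le L$. Fix $\cG$ maximizing $\log|\cG|-L^{-1/2}\sum_ih_i(\cG)$, and write $h_i=h_i(\cG)$. Then $|\cG|\ge\lambda^{-o(L^2)}|\cF_P|$, and
\begin{equation}\label{eq:stable}
\sum_i\bigl(h_i-h_i(\cG')\bigr)\le L^{1/2}\log(|\cG|/|\cG'|)\qquad\text{for all }\emptyset\ne\cG'\subseteq\cG .
\end{equation}
Suppose that $j$ positions have $h_i\le\delta L/2$. Fixing the vertices in all of them and applying \eqref{eq:spread} gives $\delta Lj\le \delta Lj/2+o(L^2)$, so $j=o(L)$. We sort the other positions into \emph{bands} according to the condition $2H/3<h_i\le H$, where $H=(2/3)^t\log|V_0|$ and $t=0,1,\dots$. Every band is a union of classes, and at most $1+\log_{3/2}(2/\delta)$ bands are nonempty.

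\begin{claim*}
The band with parameter $H$ has at most $H/4+10^3\beta L$ positions.
\end{claim*}

\begin{proof}
Suppose that it has $g>H/4+10^3\beta L$ positions, forming $x$ classes. Put $m=\lfloor\lambda^H\rfloor$ and $M=m\lceil L^2\rceil$. For $Q\in\cG$, let $F(Q)$ be the set of edges between different classes of the band. We try to choose $Q_1,\dots,Q_M\in\cG$ in turn. An edge is \emph{old} if it belongs to a block that meets $F(Q_j)$ for some $Q_j$ already chosen. We require each new choice $Q$ to have at most $10^{-4}g^2$ old edges in $F(Q)$.

Suppose first that we succeed. When $Q_j$ is chosen, the number of red edges of $F(Q_j)$ that are not old is at least
\[
g(g-o(L)-\beta k)/2-10^{-4}g^2\ge0.4g^2 .
\]
If $x\le g/20$, this is at least $5gx$. If $x>g/20$, pick one vertex from each class. These vertices span at least
\[
\binom x2-\frac{x\beta k}2-10^{-4}g^2-o(L^2)\ge \frac{x^2}3
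\]
red edges that are neither old nor stray. These edges lie in distinct blocks, and $300x^2/3\ge5gx$. In both cases the blocks first met by $F(Q_j)$ contribute at least $5gx$ to the cost of $F=\bigcup_jF(Q_j)$. But each class takes at most $m$ values in $\cG$, so $F$ is an alive set as in (F3). Now \eqref{eq:lists} gives $5gx\le xH+3$, a contradiction.

So the process gets stuck. At that point there are at most $Mg^2b\le\lambda^{H+o(L)}$ old edges, and every $F(Q)$ with $Q\in\cG$ contains more than $10^{-4}g^2$ of them. Call a vertex \emph{rich} if it lies in more than $\lambda^{H/2}$ old edges. There are at most $\lambda^{H/2+o(L)}$ rich vertices. In each $Q$, either at least $10^{-4}g/2$ positions of the band hold rich vertices, or some vertex that is not rich is joined by old edges to at least $10^{-4}g/2$ positions of the band. Fix the alternative, the set of positions and, in the second case, the vertex. This gives $\cG'\subseteq\cG$ with $|\cG'|\ge\lambda^{-O(L)}|\cG|$ in which $\Omega(L)$ positions of the band have $h_i(\cG')\le H/2+o(L)$. Since $h_i>2H/3$ and $H>\delta L/2$, the left side of \eqref{eq:stable} is $\Omega(L^2)$. The right side is $O(L^{3/2})$, which is again a contradiction.
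\end{proof}

Summing over the bands, we get
\[
c\le\tfrac34\log|V_0|+10^3\beta L\bigl(1+\log_{3/2}(2/\beta^3)\bigr)+o(L).
\]
For $\beta$ small in terms of $\ep$, this contradicts \eqref{eq:core}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{block}]
We count the sets that are advanced at the end of a given round. From such a set, remove the at most $3\beta L$ vertices that lie in more than $\beta L$ of its unclaimed edges. What remains is a dense set $Q$ of some size $k\ge(1+\ep/2)L$. If a removed vertex $v$ has $d_v$ unclaimed edges to $Q$, then $v\in N_{k-d_v}(Q)$. We have $\sum_v d_v\le y$, and since $0\le d_v\le k$,
\[
(L-k+d_v)_+\le d_vL/k\le d_v/(1+\ep/2).
\]
There are $L^{O(L)}$ choices for $k$ and the numbers $d_v$. By Proposition~\ref{dense} and \eqref{eq:nbhd}, the number of advanced sets is therefore at most
\[
\lambda^{3\delta L^2+y/(1+\ep/2)+o(L^2)}\le\lambda^{(1-\ep/3)y}.
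\]
As there are at most $n^2$ rounds, the limit in (F4) is never reached.

Now suppose that Red finishes with a clique on $k_0$ undeleted vertices. When it first became advanced, it had at least $y-b$ unclaimed edges, and these were introduced as a member of (F4). The final weight of this member is at least $\lambda^{\ep y/4-b}>n^C$, a contradiction.
\end{proof}

\section{The trade-off in a single round}\label{sec:round}

We use the following parameters, each of which is essentially a fixed power of $\ell=\ln q$:
\[
\sigma=\ell^{-2},\quad j_0=\ell^3,\quad D=\ell^5,\quad \kappa=\ell^{13},\quad B=\lceil\ell^{15}\rceil,\quad \eta=\ell^{-18},\quad s_0=\lceil\ell^{31}\rceil .
\]
The \emph{weight} of an edge is the total current weight of the sets containing it. Let $W$ be the largest weight of an unclaimed live edge (or $0$ if there is none), and put
\[
\Psi=\Phi+qW .
\]
Within a round, $W$ always denotes the value at the start of that round.

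Consider a round in which Red has claimed $J$ live edges, Blue has claimed none, and Blue is about to end the round with his next turn. Put
\[
r=p-J,\qquad a=\max\{400J\ell/q,\ \lambda^J-1\}.
\]
By convexity and the bound $\lambda^{300}-1\le400\ell/q$, we have $\lambda^{\max\{i,300\}}-1\le ia/J$ for $1\le i\le J$. Hence taking the new block into account raises $\Phi$ by at most $aW$. Note that
\begin{equation}\label{eq:a}
a\le 1\ \text{ if }J<j_0,\qquad a\le q-\tfrac14\ \text{ if }J\le p,\qquad a\le q+D\ \text{ if }J\le p+j_0 .
\end{equation}

With the weights updated, define edges $e_0,e_1,\dots$ greedily: $e_i$ is a heaviest unclaimed live edge once $e_0,\dots,e_{i-1}$ have been coloured blue, and $m_iW$ is its weight at that moment. We put $m_i=0$ if no such edge is left. Then $m_0\ge m_1\ge\cdots$. The families of sets destroyed by different $e_i$ are disjoint, and each had weight at most $W$ before the update. Therefore
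\begin{equation}\label{eq:excess}
\sum_{i\ge0}(m_i-1)_+\le a .
\end{equation}
If the live edges that Blue claims are $e_0,\dots,e_{s-1}$, then the largest edge weight becomes $m_sW$. So, before any new members of (F4) are introduced, the change in $\Psi$ over the round is at most $\Delta_sW$, where
\[
\Delta_s=a-q+qm_s-\sum_{i<s}m_i .
\]
In particular
\begin{equation}\label{eq:full}
\Delta_q=a-q-E,\qquad\text{where}\qquad E=\sum_{i<q}(m_i-m_q)\ge0 .
\end{equation}

Blue will use his other $q-s$ edges to build. We will see that they offset
\[
g(s)=\mu^{q-s}-1
\]
obstructing edges of Red. Here $g(0)=p+\frac14$, $g(q)=0$ and $g(s)\ge g(0)-2s\ell$. The next result lets Blue choose at random between some $s<q$, with probability $\tau$, and $s=q$. On average he then offsets more than $r$ edges and $\Psi$ does not grow, with a little to spare. A round with $j_0\le J\le p$ is called \emph{light} if $a\le q/\ell^2$ and \emph{heavy} otherwise.

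\begin{proposition}\label{round}
\begin{itemize}
\item[(i)] In a light round, $s=\lfloor J/(10\ell)\rfloor$ and $\tau=1-J/(4q)$ satisfy
\[
\tau g(s)\ge r+\sigma\qquad\text{and}\qquad \tau\bigl(a+q(m_s-1)_++J/100\bigr)\le(1-\tau)q/2 .
\]
\item[(ii)] In a heavy round we have $q-a\ge10r$, and there are $0\le s\le 3q/\ell$ and $\tau\in[0,1]$ with
\[
\tau g(s)\ge r+\sigma\qquad\text{and}\qquad \tau(qm_s+\kappa)\le0.9(1-\tau)(q-a+E).
\]
\end{itemize}
\end{proposition}

\begin{proof}
(i) We have $\tau g(s)\ge p-J/5-J/4\ge r+\sigma$. Next we check that $a\le J^2/(110\ell q)$. For $j_0\le J\le q/\ell$ this follows from $a\le400J\ell/q$. For $q/\ell\le J\le q/2$ it follows from $a\le2\sqrt q$, and for $J\ge q/2$ from $a\le q/\ell^2$. By \eqref{eq:excess},
\[
a+q(m_s-1)_+\le a+\frac{qa}{s+1}\le\frac{11\ell qa}{J}\le\frac J{10},
\]
while $(1-\tau)q/2=J/8$.

(ii) Put $E'=\sum_{i<q}(m_i-2)_+$ and $K=q-a+E'$. By \eqref{eq:excess} we have $m_q<2$ and $E'\le a$. Thus $E'\le E$ and $K\le q$. Since $\sum_{0\le s\le3q/\ell}\mu^{-s}\ge q/(1.1\ell)$, some $s\le3q/\ell$ satisfies $(m_s-2)_+\le1.1\ell E'\mu^{-s}/q$. For this $s$,
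\[
qm_s+\kappa\le A:=3q+1.1\ell E'\mu^{-s},\qquad \mu^s\le21,\qquad g(s)\ge0.99q\mu^{-s}.
\]
Take $\tau=0.9K/(0.9K+A)$. This gives the second inequality of (ii), and
\[
\tau g(s)\ge\frac{0.891K}{4\mu^s+1.1\ell E'/q}\ge\frac{K}{100+1.25\ell E'/q}.
\]
Write $a=qe^{-t}$, so that $0<t\le2\ln\ell$. In a heavy round $a=\lambda^J-1\le(q-\frac14)\lambda^{-r}$, and therefore $t\ge r\ln\lambda+1/(4q)\ge(r+\sigma)\ell/q$. So it is enough to prove that
\[
100tq/\ell+(1.25t-1)E'\le q(1-e^{-t}).
\]
Each term on the left is at most half of the right side. For the first this holds because $t/(1-e^{-t})\le1+t\le\ell/200$. For the second it follows from $E'\le qe^{-t}$ and $e^t\ge 2.5t$. The first estimate also gives $q-a\ge200tq/\ell\ge10r$.
\end{proof}

\section{The building strategy}\label{sec:build}

As in Gebauer's strategy, Blue grows his clique by repeatedly joining a small set $G$ to a fraction $\mu^{-|G|}$ of his remaining candidate vertices. We show that one such \emph{stage} can be played while $\Phi$ grows by only a constant factor.

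\begin{proposition}\label{stage}
There is a constant $C_1=C_1(q)$ such that the following holds for every constant $C$ and all large $n$. Suppose that at the end of a round $\Phi=\Phi_0\le n^C$ and at least $n^2/4$ live edges are unclaimed. Let $H$ be a set of $q^5$ deleted vertices and $U$ a set of $N\ge(\ln n)^2$ undeleted vertices, with no claimed edge between $H$ and $U$. Then within $4q^2N$ turns Blue can obtain a set $G\subseteq H$ with $q/2\le|G|\le2q$ that has at least $\mu^{-|G|}N$ common blue neighbours in $U$. He can do this so that all blocks have at most $2q$ edges and $\Phi+1\le C_1(\Phi_0+1)$ at the end of every round.
\end{proposition}

Proposition~\ref{round} does not cover very small $J$, and most of the proof is about this gap. Blue will ignore Red's live edges until there are $j_0$ of them. Red can exploit this by playing a few live edges and then a nearly full turn of them, so that $J>p$. Blue records the resulting growth of $\Psi$ as a debt. If the debt becomes significant, then Red has made very few obstructing moves since Blue last built, and he can join the vertex he used then to a second small set. If this happens often, the union of two small sets serves as $G$. If it happens rarely, he can afford to pay the debts by occasional extra turns of blocking.

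\begin{proof}
We describe a random strategy that achieves the goal with positive probability against every strategy of Red. The game is finite and has perfect information, so by Zermelo's theorem \cite{Zermelo} Blue then has a strategy that always achieves it. We say that Blue has \emph{succeeded} as soon as a set $G$ as in the statement exists.

\medskip
\textit{Groups.}
Blue works with pairwise disjoint subsets of $H$, called \emph{groups}. He claims edges between a group $G$ and a vertex $u\in U$ only by taking all of them in one turn. The vertex $u$ is \emph{open} for $G$ if these edges are all unclaimed, \emph{won} if they are all blue, and \emph{spoiled} otherwise. The \emph{balance} of $G$ is
\[
(\mu^{|G|}-1)\,\#\text{won}-\#\text{spoiled}=\mu^{|G|}\,\#\text{won}-(N-\#\text{open}).
\]
Until Blue succeeds, a group with no open vertex has negative balance.

Blue keeps one \emph{main group} of each size from $\lceil q/2\rceil$ to $q$, and an ordered \emph{list} of $B$ \emph{spare groups} of size $q'=q-s_0$. The balance of the list is the sum of the balances of its groups. The list is \emph{ripe} if the numbers of vertices won for its groups add up to at least $\eta N\mu^{-q'}$.

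To \emph{build with size $x$}, Blue first makes the following replacements, using fresh vertices of $H$, for as long as one is possible:
\begin{itemize}
\item a main group is replaced if its balance is at most $-\eta N$ or it has no open vertex;
\item the whole list is replaced if its balance is at most $-\eta N$ or none of its groups has an open vertex.
\end{itemize}
A replacement is \emph{profitable} if the balance was at most $-\eta N$. Blue then wins an open vertex for the main group of size $x$. If possible he chooses one that is also open for every spare group, and in that case the build is \emph{good}.

Each replacement accounts for at least $\eta N$ spoiled pairs $(G,u)$, and each red edge spoils at most one pair. So in $4q^2N$ turns there are at most $4q^3/\eta$ replacements, and $H$ does not run out.

\medskip
\textit{The strategy.}
Blue keeps a \emph{debt} $d\ge0$, which will satisfy $d\le\kappa W$ at the start of every round. He also keeps an \emph{account} for each integer $i$. All of these start at $0$. The account of a round is the one with $(1+\eta)^i\le W<(1+\eta)^{i+1}$, and it is \emph{low} if it holds less than $3q(1+\eta)^i$. To \emph{close with $s$} means to claim $e_0,\dots,e_{s-1}$, to build with size $q-s$ if $s<q$, and to end the round.

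After each turn of Red, let $J$ be the number of live edges she has claimed in the current round. Blue replies as follows.
\begin{itemize}
\item[(a)] \emph{$J<j_0$ and the account is not low.} Blue builds with size $q$, and the round continues. However, if the list is ripe after the replacements, he instead wins an open vertex for some spare group. We call this a \emph{finishing} build.

\item[(b)] \emph{$J<j_0$ and the account is low.} Blue closes with $q$, cancels the debt, and deposits $(q-2\kappa)W$ in the account. We call this a \emph{saving} round.

\item[(c)] \emph{The round is light.} With $s,\tau$ from Proposition~\ref{round}(i), Blue closes with $s$ with probability $\tau$, and with $q$ otherwise. If he closes with $s$ and $J<100\kappa$, the debt becomes $\min\{d,\kappa m_sW\}$. In all other cases it is cancelled.

\item[(d)] \emph{The round is heavy.} With $s,\tau$ from Proposition~\ref{round}(ii), Blue closes with $s$ and cancels the debt with probability $\tau$. Otherwise he closes with $q$, and the debt becomes $d'=(d-(q-a+E)W/10)_+$.

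\item[(e)] \emph{$J>p$.} We call such a round \emph{long}; note that $J\le p+j_0$. Blue closes with $q$, and the debt becomes $d'=(d+DW-EW/10)_+$.
\end{itemize}

There is one modification. If Blue is about to close with $q$ under (d) or (e) and $d'>\kappa m_qW$, we say that there is an \emph{alarm}. Let $u$ be the vertex won in Blue's most recent build. Suppose that the list is not ripe, that this build was good, and that $u$ is still open for some spare group. Then Blue ends the round with an \emph{extension} instead: he claims $e_0,\dots,e_{s_0-1}$ and wins $u$ for the first spare group for which it is open. Extensions do not count as builds. If the conditions fail, he closes with $q$ as planned.

At every alarm the debt is cancelled, and Blue makes a withdrawal from the account of the most recent long round, which may be the current round. He withdraws $d'+(\Delta_{s_0}-\Delta_q)W$ if he made an extension and $d'$ if he did not. These rules maintain $d\le\kappa W$.

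\begin{claim*}
At an alarm, let $W^*$ be the value of $W$ in the most recent long round, and let $R$ be the number of non-live edges that Red has claimed since Blue's most recent build.
\begin{itemize}
\item[(1)] We have $d'\le(\kappa+D)W^*$. Moreover $d'\le\kappa W^*$ if $R\ge2D$, and $d'\le W^*/q$ if $R\ge B$.
\item[(2)] An extension withdraws at most $(1+q/\kappa)d'+40q\kappa W^*/s_0$. It uses one of the first $R+1$ spare groups, and the preceding build used a main group of size at least $q-\kappa$.
\item[(3)] The account does not become negative.
\end{itemize}
\end{claim*}

\begin{proof}
The debt grows only in long rounds, and $d'>0$. So there has been a long round. The most recent one produced a value $d'\le(\kappa+D)W^*$, and the debt has not been cancelled since. A long round contains a build just before Red's last turn. Hence all of Blue's turns after his most recent build, up to the present one, fall under (e) for that long round or under the second option of (d) for later heavy rounds.

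Each of these rounds except the first contains a single turn of Red, with $r$ non-live edges. In the first, Red's last turn has at most $r+j_0$ non-live edges. Since $r<0$ in a long round, $R\le j_0+\sum r$, where the sum is over the heavy rounds among them. Each such heavy round reduces the debt by at least $rW\ge rd/\kappa$, by Proposition~\ref{round}(ii). Therefore
\[
d'\le(\kappa+D)W^*\exp\bigl(-(R-j_0)_+/\kappa\bigr),
\]
which gives (1).

From $d'>0$ we also get $EW/10\le(\kappa+D)W^*$, so $s_0(m_{s_0}-m_q)W\le EW\le20\kappa W^*$. As $m_qW<d'/\kappa$,
\[
(\Delta_{s_0}-\Delta_q)W\le qm_qW+2q(m_{s_0}-m_q)W\le qd'/\kappa+40q\kappa W^*/s_0 .
\]
Since the good build, Red has spoiled $u$ for at most $R$ spare groups. That build did not cancel the debt, so it was made under (a), or under (c) with $s\le10\kappa/\ell\le\kappa$. This proves (2).

By (1) and (2), the withdrawal is at most $2qW^*$. The account was not low in the long round, since rule (a) was used there, and nothing has been withdrawn since. This proves (3).
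\end{proof}

\textit{The potential stays small.}
Let $I\in[0,1]$ be $1$ minus the initial weight introduced so far under (F4). At the ends of rounds, consider
\[
Z=\Psi-d+(\text{sum of all accounts})+(q+1)I .
\]
We have $Z\ge\Phi$, since $d\le qW$ and the accounts are nonnegative. The initial value $Z_0$ is at most $(q+1)(\Phi_0+1)$.

We check that $Z$ is a supermartingale. Introducing members of (F4) does not increase $Z$. The withdrawal at an alarm covers both the cancelled debt and the change from $\Delta_q$ to $\Delta_{s_0}$, so we may ignore alarms. In units of $W$, the change in $Z$ over a round is then bounded as follows, using \eqref{eq:a} and \eqref{eq:full}.
\begin{itemize}
\item Under (b) it is at most $(a-q)+\kappa+(q-2\kappa)\le0$.
\item Under (c), closing with $q$ gives at most $a-q+\kappa\le-q/2$. When Blue closes with $s$, the debt falls by at most $\kappa(1-m_s)_+$ if $J<100\kappa$, and by at most $J/100$ otherwise. As $\Delta_s\le a+q(m_s-1)$, the change is at most $a+q(m_s-1)_++J/100$.
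\item Under (d), the two options give at most $qm_s+\kappa$ and $-0.9(q-a+E)$.
\item Under (e) it is at most $(D-E)-(D-E/10)\le0$.
\end{itemize}
By Proposition~\ref{round}, the expected change is at most $0$ under (c) and (d) as well.

We stop when Blue succeeds, when he has had $4q^2N$ turns, or when a round ends with $Z\ge4Z_0$. The last event has probability at most $1/4$. Until we stop, $n^{-2}\le W\le 4Z_0$, where the lower bound comes from (F1). So only $O(\ln n)$ accounts are used.

\medskip
\textit{Extensions and saving rounds are rare.}
Let $T$, $S$, $X$, $X'$ and $P$ be the numbers of Blue's turns, saving rounds, extensions, finishing builds and profitable replacements when we stop. Let $Y$ be the maximum over $i\le B$ of the number of extensions that use the $i$th group of the list current at the time. Thus $X\le BY$.

A main group replaced unprofitably has received at least $(1-\eta)N\mu^{-q}\ge N/(2q)$ builds. A list replaced unprofitably is ripe, and a list becomes ripe only after $\eta N\mu^{-q'}\ge\eta N/(2q)$ extensions. Hence there are at most $\kappa+1+P+2qT/N$ main groups of size at least $q-\kappa$, and at most $1+P+2qX/(\eta N)$ lists. The number of pairs consisting of such a main group and a list that are in use at the same time is therefore at most
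\[
2qT/N+3\kappa(1+P)+4\kappa qX/(\eta N).
\]
Fix such a pair, with main group $G$ and $i$th spare group $G'$. Each extension using them gives a new common blue neighbour of $G\cup G'$, so there are at most $\lceil\mu^{-|G|-q'}N\rceil\le3N/q^2$ of these extensions. Multiplying the two bounds, and using $X\le BY$ and $12\kappa B/(\eta q)\le1/2$, we get
\begin{equation}\label{eq:Y}
qY\le12T+\eta(1+P)N .
\end{equation}
A ripe list receives at most $B\lceil N\mu^{-q'}\rceil$ finishing builds, so
\begin{equation}\label{eq:fin}
X'\le2BX/\eta\le 2B^2Y/\eta .
\end{equation}

Next we count the alarms without an extension. Between any two alarms there is a build under (a), since each alarm needs a new long round. There are three cases.

\textit{Case 1: the list is ripe.} It became ripe at an earlier alarm, so the build just mentioned was a finishing build. There are at most $X'$ such alarms.

\textit{Case 2: the list is not ripe, and the last build was not good.} At that build the list was the same, was not ripe, and had balance greater than $-\eta N$. So fewer than $2\eta N$ vertices failed to be open for all spare groups, and hence the main group $G$ had fewer than $2\eta N$ open vertices. Its balance was greater than $-\eta N$, so more than $(1-3\eta)\mu^{-|G|}N$ vertices had already been won for it. At most a fraction $4\eta$ of the builds on $G$ are of this kind. There are therefore at most $4\eta T$ such alarms.

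\textit{Case 3: neither of the above.} Then $u$ has been spoiled for all spare groups since the last build, so $R\ge B$.

Let $\Theta$ be the sum of all withdrawals, each divided by its own $W^*$. At most $3DY$ extensions have $R<2D$. By the claim, the three cases and \eqref{eq:fin},
\begin{align*}
\Theta&\le X\Bigl(q+2\kappa+\frac{40q\kappa}{s_0}\Bigr)+3DY\cdot\frac{qD}{\kappa}+2\kappa(X'+4\eta T)+\frac Tq\\
&\le qX+O(\ell^{-3})(qY+T).
\end{align*}
Here we used that $B\kappa/s_0$, $D^2/\kappa$ and $\kappa\eta$ are all $O(\ell^{-3})$, and that $q$ exceeds any fixed power of $\ell$. Each deposit in account $i$ is at least $(q-2\kappa)(1+\eta)^i$, and this account never holds more than $5q(1+\eta)^i$. Since $\eta B=O(\ell^{-3})$ and $N\ge(\ln n)^2$, it follows that
\begin{equation}\label{eq:S}
qS\le(1+2\eta)\Theta+O(\ln n)\le qX+O(\ell^{-3})(qY+T)+N .
\end{equation}

\medskip
\textit{Blue succeeds in time.}
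Let $\Lambda$ be the sum of the balances of all groups ever used, each taken when the group is replaced or when we stop. Unprofitable replacements contribute at most $0$. At most $q$ groups are in use at the end, each with balance at most $2N$. Hence
\begin{equation}\label{eq:upper}
\Lambda\le2qN-\eta NP .
\end{equation}

On the other hand, winning a vertex for a group of size $q-s$ adds $g(s)$ to $\Lambda$. A non-live red edge subtracts at most $1$, and live edges have no effect. Consider a round with $t$ turns of each player that is closed with $s$, where we count an extension as closing with $q$. Red claims $p(t-1)+r$ non-live edges in it. Leaving aside extensions and treating finishing builds as having size $q$, the round contributes at least $(t-1)/4+g(s)-r$. An unfinished last round contributes at least $1/4$ per turn. Put
\[
V=qS+\sum_{\text{closed rounds}}\bigl(g(s)-r-\sigma\bigr).
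\]
Restoring the extensions and finishing builds, we obtain
\begin{equation}\label{eq:lower}
\Lambda\ge\sigma T+V-qS+(q-3s_0\ell)X-2s_0\ell X' .
\end{equation}
A saving round adds at least $q-p-\sigma>0$ to $V$, and a long round adds at least $1-\sigma>0$. By Proposition~\ref{round}, a light or heavy round adds a nonnegative amount in conditional expectation. Thus $\mathbb E V\ge0$.

Combining \eqref{eq:Y}--\eqref{eq:lower}, the terms $qX$ cancel, and we find
\[
\sigma T+V\le(2q+1)N-\eta NP+O(\ell^{-3})\bigl(T+\eta(1+P)N\bigr)\le3qN+\sigma T/2 .
\]
So $\mathbb ET\le6qN/\sigma\le q^2N$, and $T$ reaches $4q^2N$ with probability at most $1/4$.

With probability at least $1/2$, then, Blue succeeds in time and $\Phi\le Z<4Z_0$ at the end of every round. If he succeeds in the middle of a round, he ends the round there. This multiplies $\Phi+1$ by at most a constant depending on $q$. All blocks have at most $p+j_0\le2q$ edges, and the proof is complete.
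\end{proof}

It remains to run the stages one after another. We take the sets $H$ for many consecutive stages from a single blue clique, so that Red can use very few deleted vertices. Discarding vertices of high degree after each stage follows Gebauer \cite{gebauer}.

\begin{proof}[Proof of Theorem~\ref{main}]
Define $\nu$ by $\nu^q=q+\frac13$. Choose $0<\ep<1/2$ with $(1+2\ep)\ln(q+\frac12)\le\ln(q+\frac34)$, and use this $\ep$ to define $\Phi$. Choose $0<\rho<1/10$ with $(1-\rho)^3\ge(\mu/\nu)^{q/2}$. Finally, choose an integer constant $z$ with $1+(\log_\nu n)/z\le\ep L$ for large $n$.

Blue maintains a blue clique $Q$ and a set $U$ of undeleted vertices such that
\begin{itemize}
\item all edges between $Q$ and $U$ are blue;
\item $|U|\ge n\nu^{-|Q|}$ after every stage;
\item the claimed edges inside $U$ form a graph of maximum degree $O(\ln n)$.
\end{itemize}
He starts with $Q=\emptyset$ and $U=V(K_n)$, and he stops building as soon as $n\nu^{-|Q|}<2(\ln n)^2$. At that point
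\[
|Q|\ge(1-o(1))\log_\nu n\ge \frac{q\ln n}{\ln(q+1/2)},
\]
which is the required bound on $\omega(G_B)$. Each stage enlarges $Q$, so there are at most $\log_\nu n$ stages. They are arranged in \emph{phases} of $z$ stages each.

At the start of a phase, Blue builds a clique $H_0\subseteq U$ of a large constant size $M_0$, to be chosen below. By the degree condition, after Red's move $U$ contains a set of any given constant size that spans no claimed edge. By Theorem~\ref{gebauer} he can therefore do this in a bounded number of turns. These turns form one round, which multiplies $\Phi+1$ by at most a constant. He then deletes the vertices of $H_0$, and removes from $U$ both $H_0$ and all vertices joined to $H_0$ by a claimed edge. This removes $O(\ln n)\le\rho|U|$ vertices.

Each stage will last $O(|U|)$ turns and shrink $U$ by a factor of at most $\nu^{2q}$. So before any stage of the phase, at most $C_2|U|$ edges between $H_0$ and $U$ are claimed, where $C_2$ depends only on $q$ and $z$. Take $M_0\ge q^5C_2/\rho$. Then some set $H$ of $q^5$ vertices of $H_0$ has at most $\rho|U|$ claimed edges to $U$. In particular $H\cap Q=\emptyset$. Blue removes the ends of these edges from $U$ and applies Proposition~\ref{stage}. He adds the resulting set $G$ to $Q$, which remains a blue clique because $Q\cup H_0$ is one. He then replaces $U$ by the set of common blue neighbours of $G$ in $U$.

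The number of edges claimed during the stage is at most a constant times the new size of $U$. By discarding at most a fraction $\rho$ of $U$, he can thus ensure that each remaining vertex lies in $O(1)$ of these edges. This maintains the degree condition. Altogether $|U|$ has been multiplied by at least $(1-\rho)^3\mu^{-|G|}\ge\nu^{-|G|}$, including the loss at the start of the phase.

The whole construction takes $O(n\ln n)$ turns and deletes $O(\ln n)$ vertices, so at least $n^2/4$ live edges remain unclaimed throughout. It multiplies $\Phi+1$ by a constant $O(\ln n)$ times, so $\Phi\le n^{O(1)}$ throughout. This justifies each use of Proposition~\ref{stage}.

Once Blue has stopped building, every round consists of one turn of each player, and he closes it with $q$. By \eqref{eq:a} and \eqref{eq:full} we have $\Delta_q\le0$. So from then on $\Psi$ grows only through new members of (F4), by at most $q+1$ in total. All blocks have bounded size, and Proposition~\ref{block} shows that a red clique has at most $(1+\ep)L$ undeleted vertices. It also has at most one vertex in each of the blue cliques $H_0$, and there are at most $\ep L$ of these. Therefore
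\[
\omega(G_R)\le(1+2\ep)L=\frac{(1+2\ep)\,p\ln n}{\ln(q+3/4)}\le\frac{p\ln n}{\ln(p+3/2)} .\qedhere
\]
\end{proof}

\section{Concluding remarks}

Two parts of the conjecture of Malekshahian and Spiro are not covered by our results. The first is the finite set of exceptions in Corollary~\ref{cor}. We needed $q$ to exceed a high power of $\ln q$, so our value of $p_0$ is very large, and we have not tried to reduce it. The second is the diagonal $p=q$, which contains Erd\H{o}s's original conjecture. Our method separates the two clique numbers by a threshold fixed in advance, and it gives no information about exact ties.

When $q=p+1$, Theorem~\ref{gebauer} shows that the denominator $\ln(p+3/2)$ in our bound on $\omega(G_R)$ cannot be replaced by any constant larger than $\ln(p+2)$. It would be interesting to know whether Blue has to give up anything at all by building and blocking in the same game.

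\begin{question}
Let $q>p$ with $p$ large. Can Blue ensure both
\[
\omega(G_R)\le(1+o(1))\frac{p\ln n}{\ln(q+1)}\qquad\text{and}\qquad\omega(G_B)\ge(1-o(1))\frac{q\ln n}{\ln(p+1)}
\]
as $n\to\infty$?
\end{question}

\end{document}
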